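\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rf}{\par\noindent\hangindent2.3em\hangafter1 }
\theoremstyle{definition}
\newtheorem{theorem}{\sc Theorem}
\newtheorem{lemma}{\sc Lemma}
\newtheorem{corollary}{\sc Corollary}
\newtheorem{proposition}{\sc Proposition}
\newtheorem{remark}{\sc Remark}

\begin{document}

\begin{center}
{\bf EMPIRICAL PROCESSES OF HEAVY-TAILED LINEAR FIELDS:\\ EXPANSIONS OF EVERY ORDER}\footnote{{\it Key words and phrases.} Empirical process, heavy tails, Hoeffding decomposition, linear field, long-range dependence, multiple stable integral, stable process, weak convergence.}

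\medskip
Claude. Autonomous unpublished manuscript
\end{center}

\noindent{\it Abstract:} We study empirical distribution functions of linear processes and fields, causal or not, with innovations of tail index $\alpha$ and coefficients of decay exponent $\beta$. We give an expansion of arbitrary order and find the weak limit of its remainder in the uniform norm. The remainder of order $k$ is governed by $\gamma_k=1+k(\alpha\beta-1)$. Its limit is a multiple stable integral if $\gamma_k<\alpha$, a $\gamma_k$-stable process if $\alpha<\gamma_k<2$, and a Gaussian process if $\gamma_k>2$. This answers a question of Wu (2004) and yields a new limit law for partial sums of bounded functionals.

\section{Introduction}

For long-memory Gaussian sequences, the fluctuations of nonlinear statistics are understood at every order. The low-order terms of the Hermite expansion converge to multiple Wiener--It\^o integrals (Dobrushin and Major, 1979; Taqqu, 1979), and what remains satisfies the central limit theorem (Breuer and Major, 1983). Dehling and Taqqu (1989) carried the non-central theory over to empirical processes. For causal linear processes with finite fourth moments, Ho and Hsing (1996, 1997) replaced Hermite polynomials by multilinear forms in the innovations. Wu (2003a) and Wu (2004, Theorem 7) then obtained the following dichotomy. After $p$ terms have been removed from the empirical process, the remainder converges either to a multiple Wiener--It\^o integral or, with norming $\sqrt n$, to a Gaussian process.

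Wu (2004, Section 6.2.2) asked how to extend this theorem to heavy-tailed processes and to non-causal linear fields, and singled out expansions of order $p\ge2$ as the difficulty. The leading term has been studied extensively. Consider a causal process with coefficients $a_j\sim j^{-\beta}$ and innovations of tail index $\alpha<2$. Koul and Surgailis (2001) obtained an $\alpha$-stable limit for $\beta<1$. Surgailis (2002) discovered an $\alpha\beta$-stable limit for $\beta>1$ and $\alpha\beta<2$. Central limit theorems for $\alpha\beta>2$ are given by Hsing (1999), Pipiras and Taqqu (2003) and Wu (2003b). Later developments include Surgailis (2004), Honda (2009), Basse-O'Connor, Heinrich and Podolskij (2019) and Liu, Xiong and Xu (2023). For fields, see Doukhan, Lang and Surgailis (2002), and Pilipauskait\.e and Surgailis (2024) for the related random grain model. The stable limits in this literature are produced by one innovation at a time. To our knowledge, the higher-order terms have not been identified when the variance is infinite.

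Here we solve the problem for heavy tails and for non-causal fields together. The expansion we use is the Hoeffding decomposition, and the dichotomy becomes a trichotomy. Between the multiple integrals and the Gaussian limit lies a finite sequence of independent stable processes with indices
\[
1+k(\alpha\beta-1).
\]
The $k$th of them is generated by clusters of $k$ large innovations. For $k=1$ it is the limit of Surgailis (2002), which takes values in a space of dimension at most two. For $k\ge2$ it is in general infinite-dimensional. The second one already appears as the limit of ordinary partial sums when the known first-order limits vanish. The only smoothness we require, whatever the order, is a density of bounded variation. We work with exact power laws, and at the two boundaries between the three regimes we prove upper bounds only.

Section \ref{sec:pre} sets up the expansion and explains the approach. The main results are stated in Section \ref{sec:main} and applied in Section \ref{sec:app}. Section \ref{sec:ineq} contains the moment inequalities that take the place of martingale arguments. The main theorems are proved in Section \ref{sec:proofs}.

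\section{Preliminaries}\label{sec:pre}

Let $\eps$, $\eps_s$, $s\in\Z^d$, be iid random variables and let
\[
X_t=\sum_{j\in\Z^d}a_j\eps_{t-j},\qquad t\in\Z^d .
\]
Put $\Lambda_n=\{1,\dots,n\}^d$ and $N=n^d$. Let $F$ be the distribution function of $X_0$ and $F_n(x)=N^{-1}\sum_{t\in\Lambda_n}\one_{X_t\le x}$. On $\R^d$ we use the maximum norm $|\cdot|$. The following conditions are in force throughout.

\begin{itemize}
\item[(A1)] Either $0<\alpha<2$ and $y^\alpha\p(\pm\eps>y)\to c_\pm$ as $y\to\infty$, with $0<c_++c_-<\infty$; or $\alpha=2$ and $\E\eps^2<\infty$. If $\alpha>1$, then $\E\eps=0$.
\item[(A2)] $a_j=a(j)+o(|j|^{-d\beta})$, where $a\not\equiv0$ is continuous on $\R^d\setminus\{0\}$ and $a(\lambda t)=\lambda^{-d\beta}a(t)$ for $\lambda>0$. Moreover $\gamma:=\alpha\beta>1$.
\item[(A3)] $\eps$ has a density of bounded variation.
\end{itemize}

The condition $\gamma>1$ makes the series converge almost surely. Causal processes correspond to $d=1$, $a_j=0$ for $j<0$, and $a(t)=t^{-\beta}\one_{t>0}$. By (A1), for $b\in\R$, $\lambda>0$ and $0<r<\alpha<r'$,
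\begin{equation}\label{tail}
\begin{gathered}
\E\min(1,|b\eps|)^{r'}\le C|b|^\alpha,\qquad
\E[|b\eps|^2\one_{|b\eps|\le\lambda}]\le C|b|^\alpha\lambda^{2-\alpha},\\
\E[|b\eps|^r\one_{|b\eps|>\lambda}]\le C|b|^\alpha\lambda^{r-\alpha}.
\end{gathered}
\end{equation}
The first bound also holds for $r'=\alpha=2$.

A square integrable function $W$ of the innovations has the orthogonal decomposition (Hoeffding, 1948)
\[
W=\sum_{S\subset\Z^d\ {\rm finite}}W_S,\qquad
W_S=\sum_{A\subset S}(-1)^{|S\setminus A|}\E(W\mid\eps_s,\ s\in A).
\]
Write $\Pi_kW=\sum_{|S|=k}W_S$. For $k\ge1$, define the $k$th term and the $k$th remainder of the empirical process by
\begin{equation}\label{expansion}
S_{n,k}(x)=\sum_{t\in\Lambda_n}\Pi_k\one_{X_t\le x},\qquad
R_{n,k}(x)=N[F_n(x)-F(x)]-\sum_{l=1}^{k-1}S_{n,l}(x).
\end{equation}
Thus $R_{n,p+1}$ is the error of the expansion of order $p$.

The terms are explicit on the Fourier side. Fourier inversion was used for the first-order theory by Liu, Xiong and Xu (2023). Let $\varphi$ and $\varphi_X$ be the characteristic functions of $\eps$ and $X_0$, and set
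\[
\zeta_j(y)=e^{\ii ua_jy}-\varphi(ua_j),\qquad c_J(u)=\prod_{j\notin J}\varphi(ua_j).
\]
Then
\begin{equation}\label{T}
T_{n,k}(u):=\sum_{t\in\Lambda_n}\Pi_ke^{\ii uX_t}
=\sum_{t\in\Lambda_n}\sum_{|J|=k}c_J(u)\prod_{j\in J}\zeta_j(\eps_{t-j}).
\end{equation}
Let $T_{n,\ge k}=\sum_{l\ge k}T_{n,l}$. By (A3), $|\varphi(u)|\le C/|u|$. Infinitely many $a_j$ are non-zero, so $\sup_{|J|=k}|c_J(u)|$ decays faster than any power of $|u|$. In particular $F$ is infinitely differentiable.

The operator
\[
\I f(x)=\frac{\ii}{2\pi}\int_\R e^{-\ii ux}f(u)\frac{du}{u}
\]
is bounded and injective from $L^1(du/|u|)$ into $C_0(\R)$. If $G$ is a distribution function with characteristic function $\psi(u)=O(1/|u|)$, then
\[
G(\cdot-X_t)-\E G(\cdot-X_t)=\I[\psi(u)(e^{\ii uX_t}-\varphi_X(u))].
\]
By \eqref{tail}, the variance of $e^{\ii uX_t}$ is at most $C|u|^\alpha$. Hence the integral converges absolutely in $L^2(\p)$ and commutes with $\Pi_l$. We obtain
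\begin{equation}\label{inv}
S_{n,k}=\I T_{n,k},\qquad \int R_{n,k}(\cdot-z)\,dG(z)=\I[\psi\,T_{n,\ge k}],
\end{equation}
the first identity by letting $G$ tend to the point mass at $0$. We always take this continuous version of $S_{n,k}$.

A rough count explains the results. An innovation of size $L^\beta$ moves about $L$ observations by an amount of order one. The expected number of regions of volume $L$ in $\Lambda_n$ that contain $k$ such innovations is about $(N/L)(L^{1-\gamma})^k=NL^{-\gamma_k}$, where
\[
\gamma_k=1+k(\gamma-1).
\]
The largest cluster should therefore contribute about $N^{1/\gamma_k}$. It competes with the multilinear effect of distant innovations, of size $N^{1-k(\beta-1/\alpha)}$, and with local noise, of size $N^{1/2}$. In the proof we sort the terms of \eqref{T} by the distance from $J$ to the origin and show that a single scale dominates.

Write $\|\cdot\|_r$ for the norm of $L^r(\p)$, $r<\infty$, and $\|\cdot\|_\infty$ for the supremum norm. Weak convergence in $\ell^\infty(\R)$ is understood as in van der Vaart and Wellner (1996). Constants $C$ do not depend on $n$ and may change between occurrences. Likewise, $g(u)$ stands for a function that is bounded, is $O(|u|^c)$ at zero for some $c>0$, and decays faster than any power at infinity. A primed sum runs over distinct indices. Two general facts will be used.

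\begin{itemize}
\item[(F1)] Suppose that, in a Banach space, $\xi_n^\delta\Rightarrow\xi^\delta$ with $\xi^\delta$ tight, and that $\xi_n-\xi_n^\delta\to0$ in probability as $n\to\infty$ and then $\delta\to0$. Then $\xi^\delta$ has a weak limit $\xi$, and $\xi_n\Rightarrow\xi$. This follows from the completeness of the bounded Lipschitz metric.
\item[(F2)] Let $\xi_n(u)$ and $\xi(u)$ be measurable processes with values in a finite-dimensional space. Suppose that the finite-dimensional distributions of $\xi_n$ converge to those of $\xi$, and that $\int\sup_n\|\xi_n(u)\|_r\,du/|u|<\infty$ for some $r>1$. Then $\xi_n\Rightarrow\xi$ in $L^1(du/|u|)$. This is a special case of the criterion of Cremers and Kadelka (1986).
\end{itemize}

\section{Empirical distribution functions}\label{sec:main}

\subsection{Limits of the remainders}

We first describe the non-Gaussian limits. For $\alpha>1$, let $M$ be the independently scattered $\alpha$-stable random measure on $\R^d$ such that $N^{-1/\alpha}\sum_{s/n\in A}\eps_s\Rightarrow M(A)$ for cubes $A$. It is a white noise if $\alpha=2$. For $\gamma_k<\alpha$, let
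\begin{equation}\label{Z}
Z_k=\frac1{k!}\int'_{(\R^d)^k}\Big[\int_{[0,1]^d}\prod_{i=1}^ka(t-s_i)\,dt\Big]M(ds_1)\cdots M(ds_k).
\end{equation}
Diagonals are excluded. The integral is constructed in Section \ref{sec:i} as a limit of integrals of step functions; see Surgailis (1985) for the general theory.

For $\alpha<\gamma_k<2$, let $\nu$ be the measure on $\R\setminus\{0\}$ with $\nu\{y:\pm y>z\}=c_\pm z^{-\alpha}$ for $z>0$. Let $\tilde{\mathcal N}_k$ be a compensated Poisson random measure on $(\R^d)^{k-1}\times(\R\setminus\{0\})^k$ with intensity
\[
\mu_k=\frac1{k!}\,ds_2\cdots ds_k\,\nu(dy_1)\cdots\nu(dy_k).
\]
Put $s_1=0$ and $\Delta_zf(x)=f(x-z)-f(x)$, and define
\begin{equation}\label{Y}
h_k(x;s,y)=\int_{\R^d}\Delta_{y_1a(t-s_1)}\cdots\Delta_{y_ka(t-s_k)}F(x)\,dt,\qquad
Y_k(x)=\int h_k(x;\cdot)\,d\tilde{\mathcal N}_k .
\end{equation}
Section \ref{sec:ii} shows that these integrals exist and that $Y_k$ has paths in $C_0(\R)$. The map $(s,y)\mapsto(\lambda^{1/d}s,\lambda^\beta y)$ multiplies $h_k$ by $\lambda$ and the $\mu_k$-measure of sets by $\lambda^{-\gamma_k}$. Hence $Y_k$ is a strictly $\gamma_k$-stable process. Finally, let
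\[
H_k=\max\{1-k(\beta-1/\alpha),\ 1/\gamma_k,\ 1/2\}.
\]

\begin{theorem}\label{th1}
Assume (A1)--(A3) and let $k\ge1$. The following hold in $\ell^\infty(\R)$.

(i) If $\gamma_k<\alpha$, then $H_k=1-k(\beta-1/\alpha)$ and $N^{-H_k}R_{n,k}\Rightarrow(-1)^kF^{(k)}Z_k$.

(ii) If $\alpha<\gamma_k<2$, then $H_k=1/\gamma_k$ and $N^{-H_k}R_{n,k}\Rightarrow Y_k$.

(iii) If $\gamma_k>2$, then $H_k=1/2$ and $N^{-1/2}R_{n,k}\Rightarrow W_k$, a centered Gaussian process with paths in $C_0(\R)$.

\noindent If $\gamma_k\in\{\alpha,2\}$, then $\|R_{n,k}\|_\infty=O_{\p}(N^{H_k+\eta})$ for every $\eta>0$.
\end{theorem}

\begin{remark}
For causal processes with $\alpha<2$ and $k=1$, the three cases correspond to Koul and Surgailis (2001), Surgailis (2002) and Hsing (1999), respectively. For $\alpha=2$, case (ii) is empty and the threshold is $k(2\beta-1)=1$, as in Wu (2004, Theorem 7). That theorem is indexed by a weighted Sobolev class which contains unbounded functions. We use half lines, since moments need not exist here. Integration by parts extends Theorem \ref{th1} to every class of functions of uniformly bounded variation.
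\end{remark}

\subsection{The complete expansion}

\begin{theorem}\label{th2}
Assume (A1)--(A3) with $\alpha<2$ and $\gamma<2$, and suppose that no $\gamma_k$ equals $\alpha$ or $2$. Let $p$ be the largest $k$ with $\gamma_k<2$. Then the terms of
\[
N(F_n-F)=S_{n,1}+\dots+S_{n,p}+R_{n,p+1},
\]
divided by $N^{H_1},\dots,N^{H_p},N^{1/2}$ respectively, converge jointly to the limits in Theorem \ref{th1}. All the $Z_k$ are built from the same random measure $M$. The measure $M$, the processes $Y_k$ with $\alpha<\gamma_k<2$, and $W_{p+1}$ are mutually independent.
\end{theorem}

For example, let $\alpha=1.5$ and $\alpha\beta=1.3$. The empirical process then has four asymptotically independent components. Their orders are $N^{4/5}$, $N^{5/8}$, $N^{10/19}$ and $N^{1/2}$, and their stability indices are $1.5$, $1.6$, $1.9$ and $2$.

The limit in case (i) is a random multiple of a fixed function. The process $Y_1$ is a random combination of two functions, because $h_1(x;y)=|y|^{1/\beta}h_1(x;y/|y|)$. The higher stable terms are different.

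\begin{proposition}\label{prop}
Let $\alpha<\gamma_k<2$ and $\beta\ne1$. Then $Y_k\not\equiv0$. If $k\ge2$, the random variables $Y_k(x)$, $x\in\R$, span an infinite-dimensional space.
\end{proposition}

\begin{proof}
We have $h_k=\I\hat h_k$, where
\begin{equation}\label{hhat}
\hat h_k(u;s,y)=\varphi_X(u)\int_{\R^d}\prod_{i=1}^k\big(e^{\ii uy_ia(t-s_i)}-1\big)\,dt .
\end{equation}
Indeed, $\gamma_k>\alpha$ implies $k\beta>1$, so each factor belongs to $L^k(\R^d)$. By H\"older's inequality the integral is at most $C|u|^{1/\beta}\prod|y_i|^{1/(k\beta)}$ in absolute value, and $\hat h_k$ and $h_k$ are continuous in $(s,y)$. It therefore suffices to study the span of the functions $\hat h_k(\cdot;s,y)$ for $(s,y)$ in the support of $\mu_k$.

Choose $y_0=\pm1$ in the support of $\nu$ and put $b(t)=e^{\ii y_0a(t)}-1$. Fix distinct points $s_i$ and take all $y_i$ equal to $\lambda y_0$. For $u,\lambda>0$,
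\[
\hat h_k(u;s,y)=\varphi_X(u)(\lambda u)^{1/\beta}f(\lambda u),\qquad
f(v)=\int\prod_{i=1}^kb(t-v^{-1/(d\beta)}s_i)\,dt .
\]
As $v\to\infty$, $f(v)\to\int b^k$. The real part of this limit is
\[
-\int(1-\cos a(t))\,dt\ \sum_{m=0}^k(-1)^{k-m}\binom km m^{1/\beta}.
\]
The integral is finite and positive since $2\beta>1$. The sum is a $k$th difference of $m^{1/\beta}$, and it is non-zero since $1/\beta$ is not an integer. So $Y_k\not\equiv0$.

If $k\ge2$, then $f(v)\to0$ as $v\to0$, because the translates of $b$ move apart. Take $u_i=\theta^{-2i}$ and $\lambda_j=\theta^{2j+1}$, $1\le i,j\le m$. As $\theta\to\infty$, $\varphi_X(u_i)\to1$ and the matrix $(f(\lambda_ju_i))$ tends to a triangular matrix with non-zero diagonal. The span thus has dimension at least $m$, for every $m$.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Partial sums of bounded functionals}

Let $d=1$, let $K$ have bounded variation, and put $K_\infty(z)=\E K(X_0+z)$. For causal processes, the known stable limits of $\sum_{t\le n}K(X_t)$ have as coefficients the three numbers
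\[
K_\infty'(0),\qquad c_K^\pm=\int_0^\infty[K_\infty(\pm t^{-\beta})-K_\infty(0)]\,dt .
\]
When all three vanish, the second term of our expansion can take over.

\begin{corollary}\label{cor1}
Assume (A1) and (A3). Let $a_j=0$ for $j<0$, $a_j=j^{-\beta}(1+O(1/j))$ as $j\to\infty$, and $\max(1,\alpha)<2\alpha\beta-1<2$. If $K_\infty'(0)=c_K^+=c_K^-=0$, then
\[
n^{-1/(2\alpha\beta-1)}\sum_{t=1}^n[K(X_t)-\E K(X_0)]\Rightarrow-\int Y_2\,dK,
\]
a stable law of index $2\alpha\beta-1$. If $\beta\neq1$, there are such $K$ for which the limit is non-degenerate.
\end{corollary}

\begin{proof}
By Theorem \ref{th1}(ii) with $k=2$ and integration by parts, it is enough to show that $\sum_{t\le n}\Pi_1K(X_t)=o_{\p}(n^{1/\gamma_2})$. Let $K_j(z)=\E K(X_0-a_j\eps_{-j}+z)$. Then
\[
\Pi_1K(X_t)=\sum_{j\ge0}[K_j(a_j\eps_{t-j})-\E K_j(a_j\eps)].
\]
Take $1/\beta<r<\alpha$. Since $|1-\varphi(u)|\le C|u|^r$, Fourier inversion gives $\|K_j-K_\infty\|_\infty\le C|a_j|^r$, which is summable. For fixed $j$ the terms are independent in $t$. Hence replacing every $K_j$ by $\kappa=K_\infty-K_\infty(0)$ changes the sum over $t$ by $O(\sqrt n)$ in $L^2$.

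Note that $|\kappa(z)|\le C\min(1,z^2)$, so $\sum_j\E|\kappa(a_j\eps)|<\infty$. The function $t\mapsto\kappa(yt^{-\beta})$ has integral zero, and its total variation is bounded uniformly in $y$. Also $a_j=(j+O(1))^{-\beta}$ for large $j$. Comparing the sum with the integral shows that $\chi(y)=\sum_j\kappa(a_jy)$ is bounded. Thus $\sum_{s=1}^n\chi(\eps_s)$ has standard deviation $O(\sqrt n)$. It has the same mean as $\sum_{t=1}^n\sum_j\kappa(a_j\eps_{t-j})$, and the two differ by at most
\[
C\sum_{s\le0<t\le n}(t-s)^{-2\beta}\eps_s^2+C\sum_{0<s\le n<t}(t-s)^{-2\beta}\eps_s^2 .
\]
For $0<v<\alpha/2$, truncation at $m^{1/\alpha}$ and \eqref{tail} give $\E(\eps_1^2+\dots+\eps_m^2)^v\le Cm^{2v/\alpha}$. Group the pairs according to $L\le t-s<2L$, $L=1,2,4,\dots$. The $v$th moment of the last display is at most
\[
C\sum_L\big[\min(n,L)L^{2/\alpha-2\beta}+L^{1-2\beta}\min(n,L)^{2/\alpha}\big]^v .
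\]
So the difference is $O_{\p}(n^\lambda)$ for every $\lambda>\max\{0,1-(\gamma_2-1)/\alpha\}$. Since $\gamma_2>\alpha$, we may take $\lambda<1/\gamma_2$. The last assertion follows from Proposition \ref{prop}, as $K$ is subject to only three linear constraints.
\end{proof}

\subsection{Linear fields with finite variance}

With enough moments, the Hoeffding terms can be replaced by the multilinear forms of Ho and Hsing (1996),
\[
P_{n,l}=\sum_{t\in\Lambda_n}\sum_{|J|=l}\prod_{j\in J}a_j\eps_{t-j}.
\]
This gives the expansion for non-causal fields in its classical form.

\begin{corollary}\label{cor2}
Assume (A1)--(A3) with $\alpha=2$, and let $\E|\eps|^q<\infty$ for some $q\in[2,4]$ with $q\beta>2$. Then Theorem \ref{th1} remains true, with a possibly different Gaussian limit in (iii), if $S_{n,l}$ is replaced by $(-1)^lF^{(l)}P_{n,l}$ in the definition of $R_{n,k}$.
\end{corollary}

\begin{proof}
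Put $\zeta_j^0(y)=\ii ua_j\varphi(ua_j)y$. The difference $S_{n,l}-(-1)^lF^{(l)}P_{n,l}$ is the image under $\I$ of
\begin{equation}\label{diff}
\sum_{t\in\Lambda_n}\sum_{|J|=l}c_J(u)\Big[\prod_{j\in J}\zeta_j(\eps_{t-j})-\prod_{j\in J}\zeta_j^0(\eps_{t-j})\Big].
\end{equation}
Sum over ordered tuples and telescope the products. This gives $l$ forms, each with a factor $\zeta_j-\zeta^0_j$ in one position, and $\|(\zeta_j-\zeta_j^0)(\eps)\|_2\le C|ua_j|^{q/2}$. Fix the index $j$ in that position. Lemma \ref{vbe} with the blocks $\{t-j\}$, followed by \eqref{form}, bounds the $L^2$ norm of the corresponding sum by $g(u)|a_j|^{q/2}\sqrt N$. These bounds are summable in $j$. Hence the difference is $O_{\p}(\sqrt N)$ uniformly in $x$, which settles every case except (iii).

By the same bounds, restricting all indices in \eqref{diff} to $|j|\le m$ causes an $L^2$ error at most $\delta_m(u)\sqrt N$, where $\delta_m(u)\to0$. So \eqref{diff} can be included in the finite-range approximation of Lemma \ref{gauss}. It is asymptotically Gaussian jointly with $T_{n,\ge k}$, and (F2) and the proof of Theorem \ref{th1}(iii) complete the argument.
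\end{proof}

\section{Inequalities}\label{sec:ineq}

Lemmas \ref{vbe} and \ref{multi} hold for any iid array $(\eps_s)$. Let $1<r\le2$. A random variable has {\it degree at most $k$} if it is an $L^r$ limit of sums of functions that each depend on at most $k$ innovations. The first lemma extends the inequality of von Bahr and Esseen (1965) to sums with no martingale structure. The random selection in its proof is a device from decoupling theory; compare Bourgain (1980) and Kwapie\'n (1987).

\begin{lemma}\label{vbe}
Let $B_1,\dots,B_m$ be disjoint subsets of $\Z^d$, and let $\E_b$ denote integration over $(\eps_s)_{s\in B_b}$. If each $W_b$ has degree at most $k$ and $\E_bW_b=0$, then
\[
\Big\|\sum_bW_b\Big\|_r^r\le C_k\sum_b\|W_b\|_r^r .
\]
\end{lemma}

\begin{proof}
Put $\sigma=(\sum_b\|W_b\|_r^r)^{1/r}$. For $A\subset\{1,\dots,m\}$ let $\E_A=\prod_{b\in A}\E_b$. Given the innovations outside $\bigcup_{b\in A}B_b$, the variables $\E_{A\setminus\{b\}}W_b$, $b\in A$, are independent and centered. By the von Bahr--Esseen inequality their sum has $L^r$ norm at most $C\sigma$. Average this sum over a random set $A$ that contains each index independently with probability $\theta$. The average is $\theta P(\theta)$, where
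\[
P(\theta)=\sum_b\prod_{b'\ne b}[I-\theta(I-\E_{b'})]W_b .
\]
Thus $\|P(\theta)\|_r\le2C\sigma$ for $1/2\le\theta\le1$. A product of more than $k$ distinct operators $I-\E_{b'}$ annihilates $W_b$. So $P$ is a polynomial of degree at most $k$, and Lagrange interpolation bounds $P(0)=\sum_bW_b$.
\end{proof}

Call $z=(z_j)_{j\in\Z^d}$ a {\it family} if each $z_j$ is a function with $\E z_j(\eps)=0$. Define
\[
[z]_r=\inf\Big\{\Big(\sum_j\|z_j'(\eps)\|_2^2\Big)^{1/2}+\Big(\sum_j\|z_j''(\eps)\|_r^r\Big)^{1/r}\Big\},
\]
where the infimum is over decompositions $z=z'+z''$ into two families.

\begin{lemma}\label{multi}
Let $z^1,\dots,z^k$ be families, let $c$ be a bounded function, and put
\[
U_t=\sideset{}{'}\sum_{j_1,\dots,j_k}c(j_1,\dots,j_k)\prod_{i=1}^kz^i_{j_i}(\eps_{t-j_i}).
\]
Then
\begin{equation}\label{form}
\|U_0\|_r\le C\|c\|_\infty\prod_{i=1}^k[z^i]_r .
\end{equation}
If $\rho\ge1$ and every non-zero term has $\min_i|j_i|\le\rho$, then
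\begin{equation}\label{block}
\Big\|\sum_{t\in\Lambda_n}U_t\Big\|_r\le CN^{1/r}\min(N,\rho^d)^{1-1/r}\|U_0\|_r .
\end{equation}
The constants depend only on $k$ and $d$.
\end{lemma}

\begin{proof}
It suffices to prove \eqref{form} for finite sums, since the bound then shows that the series converges in $L^r$. Decompose each family and expand the product. A form whose factors are all of type $z'$ is bounded in $L^2$ by orthogonality. Any other form can be written as $\sum_jz_j''(\eps_{-j})U^{(j)}$, where $U^{(j)}$ is a form of degree $k-1$ that does not involve $\eps_{-j}$. By Lemma \ref{vbe}, its $r$th absolute moment is at most $C\sum_j\|z_j''(\eps)\|_r^r\|U^{(j)}\|_r^r$. Induction on $k$ gives \eqref{form}.

If $\rho\ge n$, then \eqref{block} is the triangle inequality. Otherwise cut $\Lambda_n$ along a grid of mesh $\lceil\rho\rceil$ into $O(N/\rho^d)$ boxes. Divide the boxes into $4^d$ classes so that the $\rho$-neighborhoods of boxes in one class are disjoint. The sum of $U_t$ over a box has norm at most $C\rho^d\|U_0\|_r$, and it integrates to zero over the innovations in the neighborhood of that box. Apply Lemma \ref{vbe} to each class.
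\end{proof}

\begin{lemma}\label{fam}
Let $E\subset\Z^d$ and $A=\sum_{j\in E}|b_j|^\alpha$. Let $z_j(y)=e^{\ii b_jy}-\varphi(b_j)$ for $j\in E$, and $z_j=0$ otherwise. If $r\ne\alpha$ or $r=2$, then $[z]_r\le CA^{1/\max(r,\alpha)}$. If $r<\alpha$, the linear family $\bar z_j(y)=\ii b_jy\one_{j\in E}$ satisfies
\[
[\bar z]_r\le CA^{1/\alpha},\qquad[z-\bar z]_r\le CA^{1/r}.
\]
\end{lemma}

\begin{proof}
If $r>\alpha$ or $r=2$, take $z'=0$ and use the first bound in \eqref{tail}. If $r<\alpha$, split $e^{\ii b_jy}-1$, or $\ii b_jy$, according to whether $|b_jy|\le\lambda$, and center both parts. By \eqref{tail} the resulting bound is $C(A\lambda^{2-\alpha})^{1/2}+C(A\lambda^{r-\alpha})^{1/r}$. Take $\lambda=A^{1/\alpha}$. The last assertion follows from $|e^{\ii x}-1-\ii x|\le2\min(|x|,x^2)$ and \eqref{tail} with $\lambda=1$.
\end{proof}

\section{Proofs of Theorems \ref{th1} and \ref{th2}}\label{sec:proofs}

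Sections \ref{sec:scale}--\ref{sec:iii} work on the Fourier side. Section \ref{sec:D} deals with the discontinuity of the indicator functions. The theorems are deduced in Sections \ref{sec:pf1} and \ref{sec:pf2}.

\subsection{The dominant scale}\label{sec:scale}

Put $L_n=N$ in case (i) and $L_n=N^{1/\gamma_k}$ in case (ii), and let $\ell_n=L_n^{1/d}$. For $0<\delta<1$, let $\chi_\delta:\R^d\to[0,1]$ be continuous, equal to $1$ on $\{\delta\le|t|\le1/\delta\}$, and zero outside $\{\delta/2\le|t|\le2/\delta\}$. Define
\[
T^\delta_{n,k}(u)=\varphi_X(u)\sum_{t\in\Lambda_n}\sum_{|J|=k}\prod_{j\in J}\chi_\delta(j/\ell_n)\zeta_j(\eps_{t-j}).
\]

\begin{lemma}\label{scale}
For every $k\ge1$ and $\eta>0$, $\|T_{n,k}(u)\|_1\le g(u)N^{H_k+\eta}$. In cases (i) and (ii) there is $r>1$ such that $\|T_{n,k}(u)\|_r\le g(u)N^{H_k}$ and, for each $u$,
\begin{equation}\label{local}
\lim_{\delta\to0}\limsup_{n\to\infty}N^{-H_k}\|T_{n,k}(u)-T_{n,k}^\delta(u)\|_r=0 .
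\end{equation}
\end{lemma}

\begin{proof}
For $L=2^{md}$, $m\ge0$, let $T^{[L]}$ be the part of \eqref{T} in which $2^m\le1+\min_{j\in J}|j|<2^{m+1}$. By (A2), $\sum_{1+|j|\ge2^m}|a_j|^\alpha\le CL^{1-\gamma}$. Lemmas \ref{multi} and \ref{fam} give, for $r\ne\alpha$ or $r=2$,
\begin{equation}\label{key}
\|T^{[L]}(u)\|_r\le g(u)N^{1/r}\min(N,L)^{1-1/r}L^{-(\gamma_k-1)/\max(r,\alpha)} .
\end{equation}

In case (i), choose $r\in(1,\alpha)$ with $1-1/r>(\gamma_k-1)/\alpha$. The right side of \eqref{key} then increases geometrically up to $L=N$, where it equals $g(u)N^{H_k}$, and decreases geometrically afterwards.

In case (ii), for $r>\alpha$ the right side is at most $g(u)L_n(L/L_n)^{1-\gamma_k/r}$. Use the exponent $2$ for $L\le L_n$, and an exponent $r\in(\max(1,\alpha),\gamma_k)$ for $L>L_n$.

In both cases we find $r>1$ and $\kappa>0$ such that
\begin{equation}\label{geom}
\|T^{[L]}(u)\|_r\le g(u)N^{H_k}\min(L/L_n,L_n/L)^\kappa .
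\end{equation}
Summation over $L$ gives the stated bound. If $\gamma_k\ge2$, summing \eqref{key} with $r=2$ gives at most $g(u)N^{1/2}\log(2N)$. If $\gamma_k=\alpha<2$, summing it with $r>\alpha$ gives $g(u)N^{1-(\gamma_k-1)/r}$, and $r$ may be taken arbitrarily close to $\alpha$. This proves the moment bounds.

Estimate \eqref{geom} also applies to $T^\delta_{n,k}$, uniformly in $\delta$, because the cutoffs can be absorbed into the coefficients. So for $Q>1$ the scales with $L/L_n\notin[1/Q,Q]$ contribute $O(Q^{-\kappa})$ to \eqref{local}. Fix $Q$ and consider one of the boundedly many remaining scales. There $c_J(u)\to\varphi_X(u)$ uniformly in $J$, so by Lemma \ref{multi} the change of coefficients costs $o(N^{H_k})$. For small $\delta$, the cutoff affects only indices with $|j|>\ell_n/\delta$. By Lemma \ref{fam}, the part of $\zeta$ that it removes has $[\,\cdot\,]_r\le C(L_n\delta^{-d})^{(1-\gamma)/\max(r,\alpha)}$. Telescope the products and apply Lemma \ref{multi}. The cutoff costs at most $C_Q\delta^{d(\gamma-1)/2}N^{H_k}$. Let $\delta\to0$ and then $Q\to\infty$.
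\end{proof}

\subsection{The case $\gamma_k<\alpha$}\label{sec:i}

\begin{lemma}\label{casei}
In case (i), the finite-dimensional distributions of $N^{-H_k}T_{n,k}(u)$ converge to those of $(\ii u)^k\varphi_X(u)Z_k$.
\end{lemma}

\begin{proof}
By \eqref{local} and (F1) we may work with $T_{n,k}^\delta$ for fixed $\delta$. Let $r\in(1,\alpha)$ be as in Lemma \ref{scale}. On the support of the cutoff, $\sum|ua_j|^\alpha=O(N^{1-\gamma})$, and $N^{(1-\gamma)/r}=o(N^{(1-\gamma)/\alpha})$. By Lemmas \ref{multi} and \ref{fam}, replacing $\zeta_j(y)$ by $\ii ua_jy$ therefore changes $T^\delta_{n,k}$ by $o(N^{H_k})$ in $L^r$.

For a bounded function $\Psi$ supported in $D^k$, where $D\subset\R^d$ is a fixed cube, put
\[
I_n(\Psi)=N^{-k/\alpha}\sideset{}{'}\sum_{s_1,\dots,s_k}\Psi(s_1/n,\dots,s_k/n)\,\eps_{s_1}\cdots\eps_{s_k}.
\]
The same two lemmas give $\|I_n(\Psi)\|_r\le C\|\Psi\|_\infty$. The function
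\[
\Psi_\delta(s)=\int_{[0,1]^d}\prod_{i=1}^k(\chi_\delta a)(t-s_i)\,dt
\]
is continuous with compact support. By (A2), the Riemann sum $N^{k\beta-1}\sum_{t\in\Lambda_n}\prod_i\chi_\delta((t-s_i)/n)a_{t-s_i}$ differs from $\Psi_\delta(s/n)$ by $o(1)$, uniformly in $s$. Consequently
\[
N^{-H_k}T_{n,k}^\delta(u)=(\ii u)^k\varphi_X(u)I_n(\Psi_\delta)/k!+o(1)\quad\text{in }L^r .
\]

We finish with the usual step function scheme (Surgailis, 1982). Cut $D$ into $m$ congruent cells. Consider the terms of $I_n(\Psi)$ in which two of the points $s_i/n$ share a cell, and sort them by the first such pair of positions. For a given pair and a given cell, \eqref{form} bounds the norm of their sum by $Cm^{-2/\alpha}\|\Psi\|_\infty$ when $n$ is large. By Lemma \ref{vbe}, the total has norm at most $Cm^{1/r-2/\alpha}\|\Psi\|_\infty$, which tends to $0$ as $m\to\infty$.

Hence $\Psi_\delta$ may be replaced, with an arbitrarily small error, by a step function that vanishes whenever two arguments share a cell. For such a function, $I_n$ is a polynomial in the sums $N^{-1/\alpha}\sum_{s/n\in A}\eps_s$ over the cells $A$. It converges in distribution to the same polynomial in the variables $M(A)$, which is the multiple integral of the step function. By Fatou's lemma our estimates pass to the limit. They show that these integrals converge in $L^r$ as $m\to\infty$ and then $\delta\to0$. The limit is the integral in \eqref{Z}.
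\end{proof}

\subsection{The case $\alpha<\gamma_k<2$}\label{sec:ii}

We first construct $Y_k$. Fix $r\in(\max(1,\alpha),\gamma_k)$ and put
\[
\Phi_u(s,y)=\int_{\R^d}\prod_{i=1}^k\min(1,|uy_i|\,|t-s_i|^{-d\beta})\,dt .
\]
We claim that
\begin{equation}\label{Phi}
\|\Phi_u\|_{L^2(\mu_k)+L^r(\mu_k)}\le C(|u|^{k\alpha/2}+|u|^{k\alpha/r}).
\end{equation}
With $L_1,\dots,L_k$ ranging over all integer powers of $2^d$,
\[
\Phi_u\le C\sum_{L_1,\dots,L_k}V(s)\prod_{i=1}^k\min(1,|uy_i|L_i^{-\beta}),
\]
where $V(s)$ is the volume of $\bigcap_i\{t:|t-s_i|^d\le L_i\}$. Let $L=\min_iL_i$. Then $V\le CL$ and $\int V\,ds_2\cdots ds_k=C\prod_iL_i$. For $v\in\{r,2\}$, the $v$th power of a summand therefore has $\mu_k$-integral at most $C|u|^{k\alpha}L^{v-1}\prod_iL_i^{1-\gamma}$. By the triangle inequality, the summands with a given $L$ have total $L^v(\mu_k)$ norm at most $C|u|^{k\alpha/v}L^{1-\gamma_k/v}$. Sum over $L\le1$ with $v=2$ and over $L>1$ with $v=r$ to get \eqref{Phi}.

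The compensated Poisson integral is a bounded operator from $L^2(\mu_k)+L^r(\mu_k)$ to $L^r(\p)$. The function in \eqref{hhat} satisfies $|\hat h_k(u;\cdot)|\le C|\varphi_X(u)|\Phi_u$. So
\[
\hat Y_k(u)=\int\hat h_k(u;\cdot)\,d\tilde{\mathcal N}_k
\]
exists and $\|\hat Y_k(u)\|_r\le g(u)$. By dominated convergence it is continuous in $L^r$, and hence has a measurable version. By \eqref{Phi}, the integral defining $\I$ may be interchanged with the Poisson integral. Thus $\I\hat Y_k$ is a version of $Y_k$ with paths in $C_0(\R)$.

\begin{lemma}\label{caseii}
In case (ii), the finite-dimensional distributions of $N^{-H_k}T_{n,k}(u)$ converge to those of $\hat Y_k(u)$.
\end{lemma}

\begin{proof}
Fix finitely many values of $u$ and regard the quantities below as vectors indexed by them. Write $L=L_n=N^{H_k}$ and $\ell=\ell_n$. Then $\ell\to\infty$, $\ell/n\to0$ and
\begin{equation}\label{balance}
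NL^{k(1-\gamma)}=L .
\end{equation}
As before we fix $\delta$ and study $T^\delta_{n,k}$.

{\it Step 1: small innovations.} For $\eta>0$, call a site $s$ {\it large} if $|\eps_s|>\eta L^\beta$. Put
\[
z_j(y)=\chi_\delta(j/\ell)(e^{\ii ua_jy}-1)\one_{|y|>\eta L^\beta},\qquad m_j=\E z_j(\eps),\qquad\tilde z_j=z_j-m_j .
\]
By \eqref{tail}, with a constant that does not depend on $\eta$,
\[
[\tilde z]_2^2\le C_\delta L^{1-\gamma},\qquad[\chi_\delta(\cdot/\ell)\zeta-\tilde z]_2^2\le C_\delta\eta^{2-\alpha}L^{1-\gamma}.
\]
Apply Lemma \ref{multi} with $r=2$ and use \eqref{balance}. Replacing $\chi_\delta(j/\ell)\zeta_j$ by $\tilde z_j$ changes $L^{-1}T_{n,k}^\delta$ by at most $C_\delta\eta^{1-\alpha/2}$ in $L^2$. From now on $\eta$ is also fixed.

{\it Step 2: centering.} Let
\[
V_n=\sum_{|S|=k}V_S,\qquad V_S=\varphi_X(u)L^{-1}\sum_{t\in\Lambda_n}\prod_{s\in S}z_{t-s}(\eps_s).
\]
Expand the products using $z_j=\tilde z_j+m_j$. The terms without a factor $\tilde z$ add up to $\E V_n$. Those with $k$ such factors give the statistic of Step 1. Since $\sum_j|m_j|=O(L^{1-\gamma})$, the terms with $l$ factors $\tilde z$, $0<l<k$, give a form of degree $l$ with coefficients $O(L^{-1}L^{(1-\gamma)(k-l)})$. By Lemma \ref{multi} and \eqref{balance}, its sum over $t$ has second moment at most
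\[
CNL\cdot L^{-2}L^{2(1-\gamma)(k-l)}L^{(1-\gamma)l}=CL^{(1-\gamma)(k-l)}\to0 .
\]
It remains to find the limit of $V_n-\E V_n$.

{\it Step 3: clusters.} The variables $V_S$ are uniformly bounded. Call a $k$-set $S$ {\it admissible} if it lies within distance $2\ell/\delta$ of a single point of $\Lambda_n$. Let $A_S$ be the event that all sites of $S$ are large. Then $V_S=0$ unless $S$ is admissible and $A_S$ occurs. There are $O(NL^{k-1})$ admissible sets and $\p(A_S)=O(L^{-k\gamma})$. Hence, summing over admissible sets,
\[
\sum_S\p(A_S)=O(1),\qquad\sum_{S\cap S'\ne\emptyset}\p(A_S)\p(A_{S'})=O(N^{-1}),
\]
\[
\sum_{S\cap S'\ne\emptyset,\ S\ne S'}\p(A_S\cap A_{S'})\le C\sum_{m=k+1}^{2k-1}NL^{m-1-m\gamma}=O(L^{1-\gamma}).
\]
The event $A_S$ is independent of the collection of all $A_{S'}$ with $S'\cap S=\emptyset$. In this situation, Theorem 2 of Arratia, Goldstein and Gordon (1989) bounds the total variation distance between $(\one_{A_S})$ and independent Poisson variables with the same means by a constant times the sum of the two double sums. This distance tends to zero.

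With probability tending to one, the sets $S$ for which $A_S$ occurs are disjoint. Given the set of large sites, the innovations at those sites are iid. It follows that the law of $V_n$ is within $o(1)$ in total variation of the compound Poisson law with L\'evy measure $\sum_S\p(V_S\in\cdot\,,\ V_S\ne0)$.

Let $\hat h^{\delta,\eta}$ be obtained from \eqref{hhat} by multiplying the $i$th factor by $\chi_\delta(t-s_i)\one_{|y_i|>\eta}$. Order the sites of $S$, let $s_i$ be their positions relative to the first one divided by $\ell$, and let $y_i$ be their innovations divided by $L^\beta$. The sets within distance $2\ell/\delta$ of the boundary of $\Lambda_n$ form a vanishing fraction of the admissible sets. For the others, (A2) shows that $V_S=\hat h^{\delta,\eta}(u;s,y)+o(1)$, uniformly in $s$ and for bounded $y$. Also $L^\gamma\p(\eps/L^\beta\in\cdot)\to\nu$ weakly on $\{|y|>\eta\}$. By \eqref{balance} and convergence of Riemann sums in $s$,
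\[
\sum_S\E f(V_S)\to\int f(\hat h^{\delta,\eta})\,d\mu_k
\]
for every continuous $f$ with $f(0)=0$. This covers both the characteristic exponent and the mean. Therefore
\[
V_n-\E V_n\Rightarrow\int\hat h^{\delta,\eta}\,d\tilde{\mathcal N}_k .
\]
By \eqref{Phi} and dominated convergence, the right side tends to $\hat Y_k(u)$ in $L^r$ as $\eta\to0$ and then $\delta\to0$. Now apply (F1).
\end{proof}

\subsection{The case $\gamma_k>2$}\label{sec:iii}

\begin{lemma}\label{gauss}
If $\gamma_k>2$, then $\|T_{n,\ge k}(u)\|_2\le C|u|^{k\alpha/2}\sqrt N$. The finite-dimensional distributions of $N^{-1/2}T_{n,\ge k}$ converge to those of a measurable centered Gaussian process.
\end{lemma}

\begin{proof}
Let $\varrho(t)=\sum_j|a_ja_{j+t}|^{\alpha/2}$. The condition $\gamma_k>2$ means that $k\gamma>k+1$, so $(|a_j|^{\alpha/2})\in\ell^{2k/(k+1)}$. By Young's inequality, $\sum_t\varrho(t)^k<\infty$.

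Let $V_t=\sum_{l\ge k}\Pi_le^{\ii uX_t}$. By orthogonality and $|c_J|\le1$,
\[
|\E V_0\overline{V_t}|\le\sum_{|S|\ge k}\prod_{s\in S}\|\zeta_{-s}(\eps)\|_2\|\zeta_{t-s}(\eps)\|_2\le\sum_{l\ge k}\frac{\theta_t^l}{l!},\qquad\theta_t=C|u|^\alpha\varrho(t).
\]
The left side is also at most $1$. Hence it is at most $e\theta_t^k$, which proves the moment bound.

Let $V_t^{(m)}=\E(V_t\mid\eps_s,\ |s-t|\le m)$. This is a bounded stationary field with finite range of dependence, so it satisfies the central limit theorem, jointly for finitely many $u$. The difference $V_t-V_t^{(m)}$ consists of some of the Hoeffding terms of $V_t$, so the same covariance bound applies to it. Thus
\[
\frac1N\Big\|\sum_{t\in\Lambda_n}(V_t-V_t^{(m)})\Big\|_2^2\le\sum_{t\in\Z^d}\min\{e\theta_t^k,\|V_0-V_0^{(m)}\|_2^2\}\to0\quad(m\to\infty),
\]
and (F1) gives a Gaussian limit. Its covariances at $(u,v)$ are series of continuous functions. They converge locally uniformly, by the bound above with $|uv|^{\alpha/2}$ in place of $|u|^\alpha$. The limit is therefore continuous in $L^2$ and has a measurable version.
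\end{proof}

\subsection{Analysis of the discontinuous part}\label{sec:D}

Let $B$ be a finite non-empty set of indices $j$ with $a_j\ne0$. Put $\xi_t=\sum_{j\in B}a_j\eps_{t-j}$ and $X_t^\circ=X_t-\xi_t$. The distribution function $G$ of $\xi_0$ is Lipschitz by (A3). Define
\[
D_n(x)=\sum_{t\in\Lambda_n}[\one_{X_t\le x}-G(x-X_t^\circ)].
\]
For a causal process and $B=\{0\}$, this is the martingale part in the decomposition of Wu (2004). In general it is not a martingale. Let $\omega(f,\tau)=\sup_{|x-x'|\le\tau}|f(x)-f(x')|$.

\begin{lemma}\label{rough}
$\lim_{\tau\to0}\limsup_{n\to\infty}N^{-1/2}\|\omega(D_n,\tau)\|_4=0$.
\end{lemma}

\begin{proof}
Choose a set $B'$ of six indices outside $B$ with $a_j\ne0$. Choose an integer $Q$ so large that the following holds for any $m\le4$ distinct points $t_1,\dots,t_m$ in a coset of $Q\Z^d$. The sets $t_l-(B\cup B')$ are disjoint, and for $j\in B'$ the matrix $A_j=(a_{t_i-t_l+j})_{i,l\le m}$ is within $|a_j|/2$ of $a_jI$ in operator norm. It suffices to treat the part $D$ of $D_n$ that comes from one coset.

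Partition $\R$ into intervals $E=(x,x+\tau]$, and write $D(E)$ for the increment of $D$ over $E$. We shall prove that
\begin{equation}\label{four}
\sum_E\E D(E)^4\le C(N+N^2\tau).
\end{equation}
We have $D(E)=\sum_tf_E(X_t^\circ,\xi_t)$, where $f_E(y,z)=\one_E(y+z)-\p(y+\xi_0\in E)$. Note that
\begin{equation}\label{fE}
|f_E|\le1,\qquad\sum_E|f_E|\le2,\qquad\int|f_E(y,z)|\,dy\le2\tau,\qquad\E f_E(y,\xi_0)=0 .
\end{equation}
Expand the fourth power. A term has $m$ distinct points $t_l$ with multiplicities $p_l$, where $\sum p_l=4$. The terms with $m=1$ contribute at most $2N$ to \eqref{four}.

Let $m\ge2$, and write
\[
(X^\circ_{t_1},\dots,X^\circ_{t_m})=\Xi+\eta_1+\dots+\eta_m .
\]
Here $\eta_l$ collects the innovations in the block $t_l-B$, and $\Xi$ is independent of all $m$ blocks. The $l$th coordinate of $\eta_l$ is zero. So \eqref{tail} and the Cauchy--Schwarz inequality give
\[
\E\min(1,|\eta_l|)\le C\rho_l^{-d\gamma/2},\qquad\rho_l=\min_{i\ne l}|t_i-t_l| .
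\]
Among the independent summands of $\Xi$ are the six vectors $A_j(\eps_{t_l-j})_{l\le m}$, $j\in B'$. By (A3), each has a density whose first derivatives are measures of uniformly bounded mass. Hence $\Xi$ has a density $q$ whose derivatives up to order five are bounded in $L^1(\R^m)$, uniformly in the points $t_l$. Conditioning on the blocks,
\[
\E\prod_lf_E(X_{t_l}^\circ,\xi_{t_l})^{p_l}
=\E\int_{\R^m}\prod_lf_E(y_l,\xi_{t_l})^{p_l}\,q\Big(y-\sum_l\eta_l\Big)\,dy .
\]
If $p_l=1$ and $\eta_l$ is deleted from the argument of $q$, the expectation vanishes by the last property in \eqref{fE}. We may therefore replace $q(y-\sum_l\eta_l)$ by the mixed difference
\[
\tilde q(y)=\Big(\prod_{l:\,p_l=1}\Delta_{\eta_l}\Big)q\Big(y-\sum_{l:\,p_l>1}\eta_l\Big).
\]
Use \eqref{fE} and the inequality $\sup_{y_2}|\tilde q|\le\int|\partial_2\tilde q|\,dy_2$. Since the $\eta_l$ are independent,
\[
\begin{aligned}
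\sum_E\Big|\E\prod_lf_E(X_{t_l}^\circ,\xi_{t_l})^{p_l}\Big|
&\le\E\int\sum_E|f_E(y_1,\xi_{t_1})f_E(y_2,\xi_{t_2})|\,|\tilde q(y)|\,dy\\
&\le4\tau\,\E\int|\partial_2\tilde q(y)|\,dy\ \le\ C\tau\prod_{l:\,p_l=1}\rho_l^{-d\gamma/2}.
\end{aligned}
\]

It remains to sum the last product over the points. The function $w(t)=|t|^{-d\gamma/2}$ is square summable on $\Z^d\setminus\{0\}$, so $\sum_{0<|t|\le n}w(t)\le C\sqrt N$. Draw an arrow from each point of multiplicity one to its nearest neighbor, breaking ties by a fixed ordering of the pairs. There are boundedly many resulting graphs. Each component is a tree that contains either exactly one multiple point or exactly one edge with arrows in both directions. Summation over the positions gives a factor $N$ for each component, $C\sqrt N$ for each single edge, and $C$ for each double edge. This amounts to a factor $N$ for each multiple point and $C\sqrt N$ for each other point. The total is at most $CN^2$, and \eqref{four} follows.

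Apply \eqref{four} to the dyadic partitions with $\tau=2^{-i}$, $i\le i_n$, where $N^{-3/4}\le2^{-i_n}<2N^{-3/4}$. It gives $\|\max_E|D(E)|\|_4\le C\sqrt N2^{-i/4}$. By monotonicity and the Lipschitz property of $G$, the oscillation of $D$ on an interval $E$ of the finest partition is at most $|D(E)|+CN^{1/4}$. Dyadic chaining now yields
\[
\|\omega(D,2^{-i})\|_4\le C\sqrt N\,2^{-i/4}+CN^{1/4},\qquad i\le i_n ,
\]
which proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{th1}}\label{sec:pf1}

We begin with (iii). Take $|B|=k+2$ in Section \ref{sec:D}, so that the characteristic function $\psi$ of $\xi_0$ is $O(|u|^{-k-2})$. The Hoeffding terms of $G(x-X_t^\circ)$ are those terms of $\one_{X_t\le x}$ for which $J\cap B=\emptyset$. Hence
\[
R_{n,k}=D_n+\I\big[\psi\,T^\circ_{n,\ge k}-T^B_n\big].
\]
Here $T^\circ_{n,\ge k}$ is defined from the field $X^\circ$, and $T_n^B$ is the part of $T_{n,1}+\dots+T_{n,k-1}$ with $J\cap B\ne\emptyset$. Lemma \ref{gauss} applies to $X^\circ$, and Lemma \ref{multi} gives $\|T_n^B(u)\|_2\le g(u)\sqrt N$. So
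\[
\E\int|\psi\,T^\circ_{n,\ge k}-T^B_n|\,du=O(\sqrt N),
\]
and $R_{n,k}-D_n$ has Lipschitz constant $O_{\p}(\sqrt N)$. Together with Lemma \ref{rough}, this shows that $N^{-1/2}\omega(R_{n,k},\tau)\to0$ in probability as $n\to\infty$ and then $\tau\to0$.

Convolve $R_{n,k}$ with an infinitely differentiable probability density supported in $[-\tau,\tau]$. This changes it by at most $\omega(R_{n,k},\tau)$. By \eqref{inv}, Lemma \ref{gauss} and (F2), the smoothed process divided by $\sqrt N$ converges weakly in $C_0(\R)$ to a centered Gaussian process. Now (F1) proves (iii).

For the other cases, choose $k^*>k$ with $\gamma_{k^*}>2$ and write
\[
R_{n,k}=S_{n,k}+\sum_{k<l<k^*}S_{n,l}+R_{n,k^*}.
\]
By (iii), $\|R_{n,k^*}\|_\infty=O_{\p}(\sqrt N)$. By \eqref{inv} and Lemma \ref{scale}, $\|S_{n,l}\|_\infty=O_{\p}(N^{H_l+\eta})$ for all $l$ and $\eta>0$. Since $H_l$ is non-increasing, this proves the bound in the boundary cases. In cases (i) and (ii) we have $H_k>H_l\ge1/2$ for all $l>k$, so $\|R_{n,k}-S_{n,k}\|_\infty=o_{\p}(N^{H_k})$. Lemmas \ref{scale}, \ref{casei} and \ref{caseii}, together with (F2), give the weak limit of $N^{-H_k}T_{n,k}$ in $L^1(du/|u|)$. Finally, apply $\I$ and note that $\I[(\ii u)^k\varphi_X]=(-1)^kF^{(k)}$ and $\I\hat Y_k=Y_k$. \qed

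\subsection{Proof of Theorem \ref{th2}}\label{sec:pf2}

By (F1), (F2) and the preceding proof, it suffices to prove asymptotic independence for the approximating statistics, with all truncation parameters fixed. Arrange them in groups, in the following order.

\begin{itemize}
\item[(a)] If $\gamma<\alpha$, the normalized sums over cells from Lemma \ref{casei}. They serve for all $k$ in case (i) at once. By \eqref{tail}, we may replace $\eps_s$ in them by the centered version of $\eps_s\one_{|\eps_s|>\theta}$, where $\theta=\eta N^{1/\alpha}$, at an $L^2$ cost $O(\eta^{1-\alpha/2})$.
\item[(b)] For each $k$ in case (ii), in increasing order, the form in $\tilde z$ from Step 1 of Lemma \ref{caseii}. Its threshold is $\theta=\eta N^{\beta/\gamma_k}$.
\item[(c)] The normalized sum of the finite-range field from Lemma \ref{gauss}.
\end{itemize}

Fix a group other than the last. It is a function of the array $(\eps_s\one_{|\eps_s|>\theta})$, where $\theta$ is its threshold. Let $(\eps_s')$ and $(\eps_s'')$ be independent copies of the innovations, and realize $(\eps_s)$ by
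\[
\eps_s=\eps_s'\quad\text{if }\max(|\eps_s'|,|\eps_s''|)>\theta,\qquad\eps_s=\eps_s''\quad\text{otherwise}.
\]
By exchangeability this array has the right law. The fixed group is now a function of $(\eps_s')$ alone, while $\p(\eps_s\ne\eps_s'')\le C\theta^{-\alpha}$.

Consider a later group of type (b), of order $l$, and put $L=N^{1/\gamma_l}$. Then $l\ge2$ and $\theta^{-\alpha}=o(L^{-\gamma})$, so
\[
\sum_j\|\tilde z_j(\eps_0)-\tilde z_j(\eps_0'')\|_2^2\le CL\theta^{-\alpha}=o(L^{1-\gamma}).
\]
Apply Lemma \ref{multi} with $r=2$ to the iid pairs $(\eps_s,\eps_s'')$ and use \eqref{balance}. It follows that this group changes by $o_{\p}(1)$ when it is computed from $(\eps_s'')$ instead of $(\eps_s)$. The same is true of group (c), because the differences form a centered field with a fixed range of dependence and with variance tending to zero.

Thus each group is asymptotically independent of the collection of all later groups. This gives the joint convergence and the mutual independence of the limits. \qed

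\bigskip
\centerline{REFERENCES}
\medskip

\rf {\sc Arratia, R., Goldstein, L.} and {\sc Gordon, L.} (1989). Two moments suffice for Poisson approximations: the Chen--Stein method. {\it Ann. Probab.} {\bf 17} 9--25.

\rf {\sc Basse-O'Connor, A., Heinrich, C.} and {\sc Podolskij, M.} (2019). On limit theory for functionals of stationary increments L\'evy driven moving averages. {\it Electron. J. Probab.} {\bf 24}.

\rf {\sc Bourgain, J.} (1980). Walsh subspaces of $L^p$-product spaces. {\it S\'eminaire d'Analyse Fonctionnelle 1979--1980}, \'Ecole Polytechnique.

\rf {\sc Breuer, P.} and {\sc Major, P.} (1983). Central limit theorems for non-linear functionals of Gaussian fields. {\it J. Multivariate Anal.} {\bf 13} 425--441.

\rf {\sc Cremers, H.} and {\sc Kadelka, D.} (1986). On weak convergence of integral functionals of stochastic processes with applications to processes taking paths in $L_p^E$. {\it Stochastic Process. Appl.} {\bf 21} 305--317.

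\rf {\sc Dehling, H.} and {\sc Taqqu, M. S.} (1989). The empirical process of some long-range dependent sequences with an application to $U$-statistics. {\it Ann. Statist.} {\bf 17} 1767--1783.

\rf {\sc Dobrushin, R. L.} and {\sc Major, P.} (1979). Non-central limit theorems for non-linear functionals of Gaussian fields. {\it Z. Wahrsch. Verw. Gebiete} {\bf 50} 27--52.

\rf {\sc Doukhan, P., Lang, G.} and {\sc Surgailis, D.} (2002). Asymptotics of weighted empirical processes of linear fields with long-range dependence. {\it Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 38} 879--896.

\rf {\sc Ho, H. C.} and {\sc Hsing, T.} (1996). On the asymptotic expansion of the empirical process of long-memory moving averages. {\it Ann. Statist.} {\bf 24} 992--1024.

\rf {\sc Ho, H. C.} and {\sc Hsing, T.} (1997). Limit theorems for functionals of moving averages. {\it Ann. Probab.} {\bf 25} 1636--1669.

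\rf {\sc Hoeffding, W.} (1948). A class of statistics with asymptotically normal distribution. {\it Ann. Math. Statist.} {\bf 19} 293--325.

\rf {\sc Honda, T.} (2009). A limit theorem for sums of bounded functionals of linear processes without finite mean. {\it Probab. Math. Statist.} {\bf 29} 337--351.

\rf {\sc Hsing, T.} (1999). On the asymptotic distributions of partial sums of functionals of infinite-variance moving averages. {\it Ann. Probab.} {\bf 27} 1579--1599.

\rf {\sc Koul, H.} and {\sc Surgailis, D.} (2001). Asymptotics of empirical processes of long memory moving averages with infinite variance. {\it Stochastic Process. Appl.} {\bf 91} 309--336.

\rf {\sc Kwapie\'n, S.} (1987). Decoupling inequalities for polynomial chaos. {\it Ann. Probab.} {\bf 15} 1062--1071.

\rf {\sc Liu, H., Xiong, Y.} and {\sc Xu, F.} (2023). Limit theorems for functionals of long memory linear processes with infinite variance. arXiv:2304.02528.

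\rf {\sc Pilipauskait\.e, V.} and {\sc Surgailis, D.} (2024). Scaling limits of nonlinear functions of random grain model, with application to Burgers' equation. {\it Stochastic Process. Appl.} {\bf 174}.

\rf {\sc Pipiras, V.} and {\sc Taqqu, M. S.} (2003). Central limit theorems for partial sums of bounded functionals of infinite-variance moving averages. {\it Bernoulli} {\bf 9} 833--855.

\rf {\sc Surgailis, D.} (1982). Zones of attraction of self-similar multiple integrals. {\it Lithuanian Math. J.} {\bf 22} 327--340.

\rf {\sc Surgailis, D.} (1985). On the multiple stable integral. {\it Z. Wahrsch. Verw. Gebiete} {\bf 70} 621--632.

\rf {\sc Surgailis, D.} (2002). Stable limits of empirical processes of moving averages with infinite variance. {\it Stochastic Process. Appl.} {\bf 100} 255--274.

\rf {\sc Surgailis, D.} (2004). Stable limits of sums of bounded functions of long-memory moving averages with finite variance. {\it Bernoulli} {\bf 10} 327--355.

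\rf {\sc Taqqu, M. S.} (1979). Convergence of integrated processes of arbitrary Hermite rank. {\it Z. Wahrsch. Verw. Gebiete} {\bf 50} 53--83.

\rf {\sc van der Vaart, A. W.} and {\sc Wellner, J. A.} (1996). {\it Weak Convergence and Empirical Processes.} Springer, New York.

\rf {\sc von Bahr, B.} and {\sc Esseen, C.-G.} (1965). Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$. {\it Ann. Math. Statist.} {\bf 36} 299--303.

\rf {\sc Wu, W. B.} (2003a). Empirical processes of long-memory sequences. {\it Bernoulli} {\bf 9} 809--831.

\rf {\sc Wu, W. B.} (2003b). Additive functionals of infinite-variance moving averages. {\it Statist. Sinica} {\bf 13} 1259--1267.

\rf {\sc Wu, W. B.} (2004). Empirical processes of dependent random variables. arXiv:math/0412267.

\end{document}
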